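\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PD}{\mathtt{PD}}

\begin{document}

\title[Critical loops of the mean-field Heisenberg model]
{Loop lengths at the critical point of the mean-field quantum Heisenberg model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the random loop model with crosses and double bars on the complete
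graph with $n$ vertices, weighted by $\theta^{\#\mathrm{loops}}$. For $\theta=2$
it represents the spin-$\frac12$ Heisenberg and XY ferromagnets. We find the
limiting joint law of the loop lengths at and near the critical point, for all
$\theta\in(0,2]$. When $\theta=2$, the longest critical loops have order
$n^{3/4}$. They form a Poisson--Dirichlet partition of an interval whose length
is random, with an explicit density. The Poisson--Dirichlet law sets in before
the critical window is reached, while the magnetisation is still Gaussian.
When $\theta<2$, the longest critical loops have order $n^{2/3}$ and their limit
involves random surfaces; the Poisson--Dirichlet law holds just above the window.
\end{abstract}

\maketitle

\section{Introduction}

The long loops that represent the ordered phase of a quantum magnet are expected
to have Poisson--Dirichlet lengths \cite{GUW,Uel}. Spin calculations support
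this, but they only give the total length of a randomly coloured set of loops,
that is, a Bernoulli convolution of the partition. Bj\"ornberg, Mailler,
M\"orters and Ueltschi \cite{BMMU} showed that for the fair colouring, which is
the one relevant to spin $\frac12$, this convolution does not identify the law
$\PD(\theta)$ even among residual allocations.

In this article we study the loops directly, and we determine how the
Poisson--Dirichlet law emerges at the phase transition on the complete graph.
For spin $\frac12$ it is already present at the critical point, and even slightly
below it, at temperatures where the colouring cannot detect it.

The model and earlier work are described in Sections \ref{sec loops} and
\ref{sec earlier}, and the theorems are stated in Section \ref{sec results}.
Sections \ref{sec gluing} and \ref{sec complex} deal with gluings of polygons and
with the loops in components that have several cycles. The theorems are proved in
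Sections \ref{sec PD} and \ref{sec window}. Section \ref{sec comments} returns to
random colouring and lists some open questions.

\subsection{Random loops and quantum spins}
\label{sec loops}

On each edge of the complete graph on $\{1,\dots,n\}$, place a Poisson process of
\emph{links} with intensity $t=\beta/n$ on the time circle $\RR/\ZZ$. Each link is
a cross with probability $u$, and a double bar otherwise. A point that travels
along $\{1,\dots,n\}\times\RR/\ZZ$ jumps over every link it meets. It keeps its
direction of time at a cross and reverses it at a double bar. The closed
trajectories are the \emph{loops}, and $\cL$ is their number. We write $\PP_n$ for
the Poisson law reweighted by $\theta^{\cL}$. The length of a loop is the number of
its points at time $0$, and
\[
L=(L_1,L_2,\dots)
\]
lists the lengths in decreasing order. For $u=1$ these are the cycle lengths of
the weighted interchange process. For $\theta=2$ the model represents the Gibbs
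state at inverse temperature $\beta$ of
\begin{equation}\label{ham}
-\frac1{2n}\sum_{x<y}\bigl(\sigma^1_x\sigma^1_y+\sigma^2_x\sigma^2_y
+(2u-1)\sigma^3_x\sigma^3_y\bigr),
\end{equation}
see \cite{Toth,AN,Uel}. Thus $u=1$ is the Heisenberg ferromagnet and $u=\frac12$
is the XY model.

For $\theta=1$ and fixed $\beta>1$, the long loops follow $\PD(1)$ if $u=1$
\cite{Sch}, and $\PD(\frac12)$ in the presence of double bars \cite{BKLM}. For
$\theta>1$ and $u=1$ there are long cycles when $\beta>\theta$ \cite{Bjo1}, and
the free energy is known for integer $\theta$ \cite{Bjo2}. Bernoulli convolutions
at fixed $\beta$ and thermodynamic critical exponents were computed in
\cite{BFU}. For $u=1$ there are exact formulas for the expected number of cycles
of each length, due to Berestycki and Kozma \cite{BK} for $\theta=1$ and to Alon
and Kozma \cite{AK} for $\theta=2$. On $\ZZ^d$ with $d\geq3$, recent work gives
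spontaneous magnetisation of the ferromagnet \cite{OAI} and the law $\PD(1)$ for
the unweighted process \cite{Kli}, both for large $\beta$. We know of no earlier
limit theorem for the loop lengths at a critical point with $\theta\neq1$.

\subsection{Random graphs and random surfaces}
\label{sec earlier}

If each connected component carried one loop, the links would form a
random-cluster model. On the complete graph that model has a continuous
transition exactly when $\theta\leq2$, located at $\beta=\theta$ \cite{BGJ}; its
critical behaviour is studied in \cite{LL,Hom}. The loop weights change the limit
laws, and they split a large component into many loops.

We decompose the graph into kernel, paths and trees, as in \cite{JKLP}. The loops
then become the vertices of a surface glued from polygons. For products of
transpositions and fixed genus this description is due to Okounkov and
Pandharipande \cite{OP}. Unweighted orientable gluings of many polygons are known
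to produce $\PD(1)$ \cite{Gam,CP,BCP}. We need a weighted version that also covers
non-orientable surfaces and gives the asymptotics of the partition function. Our
proof reveals the gluing one pair of sides at a time, an idea taken from
Budzinski, Curien and Petri \cite{BCP}.

\subsection{Framework and results}
\label{sec results}

We fix $\theta\in(0,2]$ and $u\in(0,1]$, and we let
\[
\beta=\theta(1+\eps),\qquad \eps=\eps_n\to0 .
\]
Set $\eta=1$ if $u=1$ and $\eta=\frac12$ if $u<1$, and define
\begin{equation}\label{params}
\vt=\eta\theta,\qquad \gamma=\eta(\theta-1),\qquad a=\tfrac12\theta(1+\gamma).
\end{equation}
Let $X=(X_1,X_2,\dots)$ have law $\PD(\vt)$. In the first two theorems,
$\Rightarrow$ denotes convergence in law in $\ell^2$ under $\PP_n$. Our main result
concerns the quantum case, where $\vt=2$ for the isotropic model and $\vt=1$
otherwise.

\begin{theorem}\label{thm quantum}
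Let $\theta=2$.
\begin{itemize}
\item[(a)] If $n^{1/2}\eps\to\lambda\in\RR$, then $n^{-3/4}L\Rightarrow RX$, where
$R$ is independent of $X$ and has density proportional to
\[
x^{\vt}\exp\bigl(\tfrac12\lambda x^2-\tfrac1{12}x^4\bigr),\qquad x>0.
\]
\item[(b)] If $n^{1/2}\eps\to+\infty$, then $L/(n\sqrt{3\eps})\Rightarrow X$.
\item[(c)] If $n^{1/2}\eps\to-\infty$ and $n^{1/3}\eps\to0$, then
$\sqrt{|\eps|/n}\,L\Rightarrow RX$, where $R$ is independent of $X$ and has density
proportional to $x^{\vt}\e^{-x^2/2}$, $x>0$.
\end{itemize}
\end{theorem}

For smaller weights the Poisson--Dirichlet law holds above a window of width
$n^{-1/3}$.

\begin{theorem}\label{thm above}
Let $\theta<2$. If $n^{1/3}\eps\to+\infty$, then
$\frac{2-\theta}{2\eps n}L\Rightarrow X$.
\end{theorem}

The limit inside that window is described in terms of surfaces.

\begin{definition}
Let $S$ be a finite family of polygons with an even number $N$ of sides in total.
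Pair the sides uniformly at random. If $\eta=1$, the polygons are oriented and each
pair is glued compatibly with the orientations. If $\eta=\frac12$, each pair is
glued in one of the two possible ways, by independent fair choices. The corners
are thereby identified into \emph{classes}. Let $F$ be the number of classes and
let $Z(S)=\EE[\theta^F]$. The law reweighted by $\theta^F$ is the \emph{weighted
gluing} of $S$.
\end{definition}

For $r\geq1$, let $Z_r=Z(S)$ where $S$ consists of $2r$ triangles. In the weighted
gluing of these triangles, give the $3r$ edges masses with law
$\mathtt{Dirichlet}(\frac12,\dots,\frac12)$, and share each mass between the two
ends of its edge in a uniform proportion, all independently. Let $Y^{(r)}$ list
the masses received by the classes. Define measures on $[0,\infty)$ by
$\Lambda_0=\delta_0$ and
\[
\Lambda_r(\dd y)=\theta^r\kappa_rZ_r\,\frac{(y/2)^{3r/2}}{\Gamma(3r/2)}\,
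\frac{\dd y}{y},\qquad \kappa_r=\frac{(6r-1)!!}{(2r)!\,6^{2r}}\qquad(r\geq1).
\]
Let $f$ be the density of the centred stable law with L\'evy measure
$(2\pi)^{-1/2}x^{-5/2}\dd x$ on $(0,\infty)$. It is bounded, continuous and
positive on $\RR$.

\begin{theorem}\label{thm window}
Let $n^{1/3}\eps\to\lambda\in\RR$, and assume that $\theta<2$ or $\lambda<0$. The
measure
\begin{equation}\label{window law}
\Lambda_r(\dd y)\;\tilde y^{\,a/2-1}f(\lambda-y-\tilde y)\,\dd\tilde y,
\qquad r\geq0,\ y\geq0,\ \tilde y>0,
\end{equation}
is finite; let $(r,y,\tilde y)$ be sampled from its normalisation. Then
$n^{-2/3}L$ converges in finite-dimensional distributions to the decreasing
arrangement of three conditionally independent collections:
\begin{itemize}
\item[(i)] the entries of $yY^{(r)}$ (none if $r=0$);
\item[(ii)] the entries of $\tilde y$ times a $\PD(a/2)$ sample, each of which is
independently, with probability $\vt/(1+\gamma)$, split in two in a
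$\mathtt{Beta}(\frac12,\frac12)$ proportion;
\item[(iii)] the point process on $(0,\infty)$ with correlation functions
\[
\frac{f(\lambda-y-\tilde y-x_1-\dots-x_q)}{f(\lambda-y-\tilde y)}
\prod_{i=1}^q\frac{x_i^{-5/2}}{\sqrt{2\pi}} .
\]
\end{itemize}
\end{theorem}

The three theorems together cover, up to passing to subsequences, all
$\eps_n\to0$ for which $n^{1/3}\eps_n$ is bounded below. We do not treat fixed
$\beta>\theta$, nor the endpoint $u=0$.

In the proofs $\Theta=\max(\theta,1/\theta)$, and $c,C$ are positive constants that
may depend on $\theta$ and $u$ and may change from line to line.

\section{Weighted gluings of polygons}
\label{sec gluing}

Call a family of polygons \emph{clean} if each has at least three sides. The
\emph{Ewens partition} of $\{1,\dots,q\}$ is obtained by sampling $q$ points from
$\PD(\vt)$. Feller's construction \cite{ABT} builds it one block at a time. A block
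starts with the least unused element. When $i$ other elements are unused, the
block absorbs each of them with probability $1/(i+\vt)$, and is completed with
probability $\vt/(i+\vt)$.

\begin{proposition}\label{prop gluing}
There is $C_0>0$ such that the following hold as $N\to\infty$, uniformly over clean
families $S$ with $N$ sides.
\begin{itemize}
\item[(a)] $Z(S)\sim C_0N^\gamma$.
\item[(b)] For fixed $q$ and any $q$ distinct corners, their partition into
classes under the weighted gluing converges in law to the Ewens partition.
\end{itemize}
\end{proposition}

We explore the unweighted gluing. In one \emph{step} we choose a side, reveal its
partner and glue the two. Suppose that the chosen side belongs to a $p$-gon. If the
partner belongs to another polygon, with $p'$ sides, we obtain a $(p+p'-2)$-gon. If
it belongs to the same polygon, then with probability $\eta$ we obtain an $i$-gon
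and a $(p-2-i)$-gon, where $i\in\{0,\dots,p-2\}$ is the position of the partner;
otherwise we obtain a single $(p-2)$-gon. A $0$-gon is a completed class, and we
discard it. The remaining polygons are again glued by the rule of the Definition.

A \emph{round} starts from a clean family with $N>20$. It consists of one step at
a side of our choice, followed by steps at sides of $1$-gons and $2$-gons until the
family is clean again. The first step makes the deficit $\sum(3-p)_+$, summed over
polygons, at most $4$, and it makes it positive with probability at most
$6/(N-1)$. Each later step lowers both the deficit and the number of polygons. So a
round has at most five steps, and it adds at most one polygon.

The first step completes one class with probability $2\eta/(N-1)$, namely when it
folds two adjacent sides together, and otherwise it completes none. A later step
can only complete a class if the partner also lies in a $1$-gon or $2$-gon. The
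total probability of this is $O(N^{-2})$. If the round completes $F'$ classes and
leaves $N'$ sides, the weight $\omega=\theta^{F'}(N'/N)^\gamma$ therefore satisfies
\[
\EE[\omega]=\Bigl(1+\frac{2\eta(\theta-1)}{N}\Bigr)\Bigl(1-\frac{2\gamma}N\Bigr)
+O(N^{-2})=1+O(N^{-2}).
\]
Let $\tilde\PP$ be the law of the exploration in which every round is reweighted by
$\omega/\EE[\omega]$, and put $\zeta(S)=N^{-\gamma}Z(S)$. Let $\tau$ be a stopping
time, counted in rounds, at which at least $M\geq10$ sides remain, and let $S_\tau$
be the family at that time. For any event $A$, with conditional probability
$A_\tau$ at time $\tau$ under the weighted gluing, the Markov property gives
\begin{equation}\label{harmonic}
N^{-\gamma}\,\EE[\theta^F1_A]=\e^{O(1/M)}\,\tilde\EE[\zeta(S_\tau)A_\tau].
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop gluing} (a)]
Take $A$ to be the sure event. Stopping when at most $20$ sides remain shows that
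$\zeta$ is bounded away from $0$ and $\infty$. Let $\zeta^-$ and $\zeta^+$ be its
lower and upper limits over clean families as $N\to\infty$.

Start each round in a smallest polygon. If there are $J$ polygons, the partner
lies in another one with probability at least $1-1/J$. Let $\alpha=\sqrt{3/5}$ and
$V=2^J\alpha^N$. Under $\tilde\PP$ a round multiplies $V$, on average, by at most
$\frac53(\frac12+\frac2J)+O(1/N)$. Since $N\geq3J$, this is less than $1$ when $J$
is large. In all cases the expected increase of $V$ is thus at most $C\alpha^N$.
Let $M$ be large and even, and let $\tau$ be the first time that at most $M$ sides
remain. Then
\[
\alpha^M\,\tilde\EE[2^{J_\tau}]\leq(2^{1/3}\alpha)^N+C\alpha^M .
\]
As $2^{1/3}\alpha<1$, there is $J_1$, independent of $M$, such that
$\tilde\PP(J_\tau\leq J_1)\geq\frac12$ for large $N$.

We now steer the exploration to a single polygon. While $J\geq2$, a round merges
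two polygons with probability at least $\frac13$. If $\eta=\frac12$, a round turns a
single $p$-gon into a single $(p-2)$-gon with probability at least $\frac13$. If
$\eta=1$, two rounds turn it into a single $(p-4)$-gon with probability at least
$\frac13$. Put $M'=M-2J_1-10$. With probability at least $c$, independent of $M$, a
bounded number of further rounds leads to a single $M'$-gon if $\eta=\frac12$, and
to a single $M'$-gon or $(M'-2)$-gon if $\eta=1$. We stop on arrival, or at the first
round that departs from this plan.

Write $\zeta_p$ for the value of $\zeta$ at a single $p$-gon. For $\eta=\frac12$,
Eq.\ \eqref{harmonic} gives, as $M\to\infty$,
\[
\zeta^+\leq c\,\zeta_{M'}+(1-c)\zeta^++o(1),\qquad
\zeta^-\geq c\,\zeta_{M'}+(1-c)\zeta^--o(1).
\]
Hence $\zeta^+=\zeta^-$. For $\eta=1$ the same argument applies once we know that
$\zeta_{p}-\zeta_{p-2}\to0$. The Harer--Zagier formula \cite{HZ}, whose
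coefficients are polynomial in $\theta$, states that
\[
1+2\theta x+2\sum_{i\geq1}Z(2i\text{-gon})\,x^{i+1}
=\Bigl(\frac{1+x}{1-x}\Bigr)^\theta .
\]
It implies that $\zeta_p\to1/\Gamma(\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop gluing} (b)]
A corner of the current family is \emph{marked} if it contains one of the $q$ given
corners. The marked corner with the least label is \emph{active}. In each of the two
directions from the active corner, the \emph{gap} is the number of sides up to the
next marked corner (possibly the active one itself). Start each round at the side
that leaves the active corner in the direction of the larger gap. Call the round
\emph{crowded} if that gap is at most $2$. When no mark remains, choose sides
arbitrarily. Let $\tau$ again be the first time that at most $M$ sides remain.

In a round that is not crowded, the two corners following the active one are
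unmarked. The first step then identifies the active corner with a given other
marked corner with probability $1/(N-1)$, and completes no class in doing so. It
completes the active corner with probability $\eta/(N-1)$. It cannot merge or
complete marks in any other way. A later step can do so only if the partner touches
a marked corner or lies in a $1$-gon or $2$-gon. Thus, under $\tilde\PP$ and up to
errors $O(N^{-2})$, the active corner absorbs each other mark with probability
$1/N$, is completed with probability $\vt/N$, and otherwise nothing happens to the
marks. In a crowded round something happens to them with probability $O(1/N)$.

With probability $1-O(1/N)$, a round has one step and the partner is not within five
sides of a mark. Such a round increases the larger gap or leaves it at least $3$.
After two such rounds the next one is not crowded. It follows that the sum of $1/N$
over the crowded rounds before $\tau$ has mean $O(1/M)$.

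Let $A$ be the event that the $q$ corners end in a given partition. Let $G$ be the
probability that Feller's construction ends in this partition when it is started
from the current marks and completed classes. By the last two paragraphs,
$\tilde\EE[G_\tau]=G_0+O(1/M)$. The number of marks drops at most $q$ times, so the
sum of $1/N$ over the rounds in which marks remain has bounded mean. The sum over
all rounds diverges with the initial number of sides. Hence, with probability
tending to $1$, no mark remains at time $\tau$, and then $A_\tau=G_\tau$. We insert
this and part (a) in \eqref{harmonic}, and let $N\to\infty$ and then $M\to\infty$.
\end{proof}

\section{Loops in the complex part}
\label{sec complex}

The links form a multigraph. The \emph{excess} of a subgraph is its number of links
minus its number of vertices. A component is a tree, unicyclic or \emph{complex}
according as its excess is $-1$, $0$ or positive. Adding a link changes $\cL$ by at
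most one, and it merges two loops if it joins two components. So a tree carries one
loop, and grafting trees on a configuration does not change $\cL$. A unicyclic
component carries two loops if its cycle has an even number of double bars, and one
loop otherwise.

Let $\mu_{k,r}$ be the Poisson measure of links on $k$ vertices, with $t=1$ and
without its normalising exponential, restricted to configurations of excess $r$ in
which all components are complex. Put
\[
H(k,r)=\frac{\e^{-k}}{k!}\int\theta^{\cL}\,\dd\mu_{k,r}.
\]

\begin{proposition}\label{prop complex}
Let $r\geq1$ and $r/k\to0$. Then
\begin{equation}\label{H asym}
H(k,r)=\kappa_rZ_r\,\frac{(k/2)^{3r/2}}{k\,\Gamma(3r/2)}\,
\exp\bigl(o(1+r^{3/2}k^{-1/2})\bigr).
\end{equation}
If in addition $r\to\infty$, then under the normalisation of
$\theta^{\cL}\mu_{k,r}$ the loop lengths divided by $k$ converge in law in $\ell^1$
to $\PD(\vt)$.
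\end{proposition}

Removing leaves repeatedly leaves the \emph{core}. Its vertices of degree at least
three are the \emph{kernel vertices}, and they cut the core into \emph{paths}. For
some $0\leq j<2r$ there are $v=2r-j$ kernel vertices and $m=3r-j$ paths. If the core
has $\ell$ links, it has $\ell-r$ vertices. We number and orient the paths, which
can be done in $m!\,2^m$ ways. Apart from vertex labels, a configuration then
consists of:
\begin{itemize}
\item path lengths $\ell_1,\dots,\ell_m\geq1$ with sum $\ell$;
\item an assignment of the $2m$ path ends to the kernel vertices, with at least
three ends at each;
\item a forest on the $k$ vertices, rooted at the core;
\item a time and a type for each link.
\end{itemize}
The only constraint is that no link joins a vertex to itself. We drop it for the
moment, and ignore such \emph{self-links} when tracing loops. Given $(j,\ell)$, the
four items are then independent and the first three are uniform. By Cayley's
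formula for rooted forests, the mass of $(j,\ell)$, multiplied by $\e^{-k}/k!$, is
\begin{equation}\label{w}
w(j,\ell)=\kappa_{r,j}\binom{\ell-1}{m-1}\frac{k^{k-1}\e^{-k}}{k!}\,(\ell-r)
\prod_{i<\ell-r}\Bigl(1-\frac ik\Bigr),
\end{equation}
where
\[
\kappa_{r,j}=\frac{(2m-1)!!}{v!\,6^v}\,[x^j]
\Bigl(1+\frac x4+\frac{x^2}{4\cdot5}+\frac{x^3}{4\cdot5\cdot6}+\dots\Bigr)^v .
\]
Let $P$ be the resulting probability measure, and let $Q$ be $P$ reweighted by
$\theta^{\cL}$. Write $\sigma=\sqrt{3r/k}$ and $\ell=x\sqrt{3rk}$. In the proofs we
may assume that $r$ is constant or tends to infinity.

\begin{lemma}\label{lem count}
As $r/k\to0$,
\[
\sum_{j,\ell}w(j,\ell)=\kappa_r\frac{(k/2)^{3r/2}}{k\,\Gamma(3r/2)}\,
\e^{o(1+r\sigma)} .
\]
For each $\delta\in(0,1)$ we eventually have $P(x\leq\delta)\leq(C\delta)^r$, and
$P(x\geq\delta,\ j\geq\delta r)^{1/r}\to0$.
\end{lemma}

\begin{proof}
Let
\[
w_0(\ell)=\kappa_r\frac{k^{k-1}\e^{-k}}{k!}\,
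\frac{\ell^{3r}\e^{-\ell^2/2k}}{(3r-1)!}.
\]
As a function of $x$, this is proportional to $\exp(3r(\log x-x^2/2))$. Comparison
with an integral and the duplication formula for $\Gamma$ give
$\sum_\ell w_0(\ell)\sim\kappa_r(k/2)^{3r/2}/(k\Gamma(3r/2))$.

The coefficient of $x^j$ in the definition of $\kappa_{r,j}$ lies between
$4^{-j}\binom vj$ and $4^{-j}\binom{v+j-1}j$. Hence
$\kappa_{r,j}\leq\kappa_r(3r)^j/j!$ for all $j$, and
$\kappa_{r,j}=\kappa_r\e^{O(\delta j)}r^j/j!$ for $j\leq\delta r$. The first bound
yields
\begin{equation}\label{w upper}
w(j,\ell)\leq w_0(\ell)\,\e^{2r\sigma x}\,\frac{(3r\sigma/x)^j}{j!},
\end{equation}
where $\sigma/x=3r/\ell\leq3$. For $j\leq\delta r$ and $x$ in a compact subset of
$(0,\infty)$, we expand the binomial coefficient and the product in \eqref{w} to get
\begin{equation}\label{w local}
w(j,\ell)=w_0(\ell)\frac{(r\sigma/x)^j}{j!}
\exp\Bigl(r\sigma\Bigl(x-\frac{x^3}2-\frac3{2x}\Bigr)
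+O\bigl(\delta(j+r\sigma)\bigr)+o(1)\Bigr).
\end{equation}

If $r$ is constant, then $r\sigma\to0$ and the first claim follows by dominated
convergence. Let $r\to\infty$, and consider $|x-1|\leq\delta$ with $\delta$ small.
The sum of $(r\sigma/x)^j\e^{O(\delta j)}/j!$ over $j\leq\delta r$ is
$\exp((1+O(\delta))r\sigma+o(1))$. This cancels the first term of the exponent in
\eqref{w local}, up to $O(\delta r\sigma)$. By \eqref{w upper} all other $(j,\ell)$
contribute a fraction that is exponentially small in $r$. The first claim follows on
letting $\delta\to0$. For the two tail bounds we sum \eqref{w upper}, using
$\sigma/x\leq3$ in the first case and
$(3r\sigma/x)^j/j!\leq(3\e\sigma/\delta^2)^j$ in the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop complex}]
Since $1\leq\cL\leq v+m\leq5r$, we have $Q\leq\Theta^{5r}P$. By Lemma
\ref{lem count}, under both measures $1/x$ is tight and $j/r\to0$ in probability.
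In particular $m/\ell\to0$ in probability.

\smallskip\noindent\emph{Step 1: most paths are long.}
If $u<1$, we generate the types as follows. A link is \emph{free} with probability
$2\min(u,1-u)$, and its type is then chosen by a fair coin; otherwise it has the
more likely type. If $u=1$, all links count as free. A path is \emph{loose} if it
has at least two links and one of them is free. The other paths are \emph{stiff},
and $s$ denotes their number.

Given $(j,\ell)$, the probability that $i<m$ specified paths have prescribed lengths
is at most $\binom{\ell-i-1}{m-i-1}/\binom{\ell-1}{m-1}\leq(m/\ell)^i$. They are
therefore all stiff with probability at most $(Cm/\ell)^i$. For
$\delta\leq\frac12$ this gives
\[
P(s\geq\delta m\mid j,\ell)\leq2^m(Cm/\ell)^{\lceil\delta m\rceil}.
\]
Since $Q\leq\Theta^{5r}P$, it follows that $s/m\to0$ in probability under both
measures. For constant $r$ we let $\cG=\{j=s=0\}$ and go on to Step 3.

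If $r\to\infty$, we also sample $q$ independent uniform vertices, with $q$ fixed.
Each lies in a tree of the forest. If the root of this tree is interior to a path,
we declare that path stiff as well. This adds at most $q$ to $s$.

\smallskip\noindent\emph{Step 2: the stiff paths form no cycle.}
Condition on $(j,\ell)$ with $j\leq r$, and let $d_1,\dots,d_v$ be the degrees of the
kernel vertices in the core. Moving one path end to another vertex changes $\cL$ by
at most $2$. If $d_1=d+1\geq4$, there are $(d+1)(v-1)$ ways to move an end away from
the first vertex, and each outcome arises in at most $2m$ ways. Thus
\[
Q(d_1=d+1\mid j,\ell)\leq\frac{2m\,\Theta^2}{(d+1)(v-1)}\,Q(d_1=d\mid j,\ell).
\]
So $d_1^2$ has bounded mean, and $D=\sum_id_i^2$ is $O(m)$ in probability.

Now condition on the degrees and on everything except the assignment of the ends.
Give the $i$th vertex $d_i$ slots, so that the assignment becomes a bijection from
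ends to slots, which is uniform under $P$. Any two placements of $2i$ given ends
are related by a permutation that moves at most $4i$ slots. If $2i\leq m$, each
placement therefore has $Q$-probability at most $\Theta^{8i}m^{-2i}$. A cycle of $i$
stiff paths is specified by $i$ oriented stiff paths and $i$ pairs of slots that
share a vertex. When $s\leq m/2$, the probability that such a cycle exists is at most
\begin{equation}\label{cycles}
\sum_{i\geq1}\bigl(2\Theta^8sD/m^2\bigr)^i,
\end{equation}
which tends to $0$ in probability. The same holds under $P$. Let $\cG$ be the event
that $j+s\leq\delta_kr$ and that the stiff paths form no cycle. If $\delta_k\to0$
slowly enough, then $P(\cG)\to1$ and $Q(\cG)\to1$. A self-link is a stiff cycle, so
there are none on $\cG$.

\smallskip\noindent\emph{Step 3: the loose paths glue polygons.}
Each end of a loose path has an \emph{attachment point}, given by its kernel vertex
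and the time of the link at that end. Let $\cF$ record the path lengths, which links
are free, the forest with its times and types, the sampled vertices, all data of the
stiff paths, and the unlabelled set of attachment points. The two end links of a
loose path are distinct, so under $P$ the attachment points are exchangeable among
the loose ends. Given $\cF$, the loose paths therefore pair these points uniformly.
If $u<1$, the free links make the parities of the numbers of double bars on the loose
paths independent and fair.

Delete the loose paths and the trees that hang from their interiors. On $\cG$, what
remains is a union of trees. A tree with $i$ kernel vertices has at least
$3i-2(i-1)\geq3$ attachment points, all on its single loop. We represent this loop
by a polygon, with one side for each attachment point and one corner for each arc
between consecutive attachment points. This gives a clean family $S$ with $2(m-s)$
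sides.

A loose path with its trees consists of two \emph{strands}. They join the two arcs at
one attachment point to the two arcs at the other, in a way that is determined by the
parity of the number of double bars. Without double bars, each incoming arc is joined
to an outgoing one. This is the gluing of the Definition, and the loops are the
classes of corners. Hence $E_P[\theta^{\cL}\mid\cF]=Z(S)$ on $\cG$. For constant $r$
this equals $Z_r$. For $r\to\infty$ it is $(1+o(1))Z_r$, by Proposition
\ref{prop gluing} (a). Since $P(\cG)$ and $Q(\cG)$ tend to $1$,
\[
E_P[\theta^{\cL};\text{ no self-link}]\sim Z_r .
\]
Together with Lemma \ref{lem count}, this proves \eqref{H asym}. It also shows that
the restrictions of $P$ and $Q$ to $\cF$ are at total variation distance $o(1)$.

\smallskip\noindent\emph{Step 4: the sampled vertices.}
Let $r\to\infty$. We check that under $P$, and hence under $Q$, the sampled vertices
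lie on distinct polygons with high probability. Put $b=\ell-r$. In Wilson's
algorithm for the forest, the branch from the first vertex to the core has mean
length at most $k/b$. So two sampled vertices have the same root with probability at
most $(k/b+1)/b$, which tends to $0$ because $b^2/k\to\infty$. Distinct roots are
uniform in the core. They are kernel vertices with probability $O(r/b)$, and two
distinct interior vertices lie on the same path with probability $2/(m+1)$. Finally,
counting as in \eqref{cycles}, two given stiff paths belong to the same tree with
probability $O(D/m^2)=o(1)$.

By Proposition \ref{prop gluing} (b), the partition of the sampled vertices according
to their loops at time $0$ converges to the Ewens partition. This holds for all $q$,
so the ranked frequencies converge to $\PD(\vt)$ by the continuity of Kingman's
correspondence \cite[Ch.~2]{Pit}. The convergence holds in $\ell^1$, because the
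entries sum to $1$ both before and after the limit.
\end{proof}

\section{The size of the complex part (proof of Theorems \ref{thm quantum} and
\ref{thm above})}
\label{sec PD}

Let $K$ be the number of vertices in complex components, and put
$\nu=\theta/t=n/(1+\eps)$. Let $T=T(x)=\sum_{i\geq1}i^{i-1}\e^{-i}x^i/i!$, so that
$x=T\e^{1-T}$. We divide the weight of a configuration by $t\e$ for each vertex. The
exponential generating function of tree components is then $\nu(T-T^2/2)$, and that
of unicyclic components is
\[
U(T)=\sum_{i\geq2}\frac{T^i}{2i}
\Bigl(\theta+(\theta^2-\theta)\frac{1+(2u-1)^i}2\Bigr)
=a\log\frac1{1-T}+U_0(T).
\]
Here $U_0$ is analytic in a disc of radius greater than $1$. Define
\[
g(i)=[x^i]\exp\bigl(-\tfrac12\nu(1-T)^2+U(T)\bigr),\qquad
h(k)=\sum_{r\geq1}t^rH(k,r),\qquad h(0)=1 .
\]
The weight factorises over components, so
\begin{equation}\label{law K}
\PP_n(K=k)\ \text{ is proportional to }\ h(k)\,g(n-k).
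\end{equation}
Given $K=k$, the excess of the complex part has weights $t^rH(k,r)$, and the complex
part is independent of the rest. Write $\xi=\xi(k)=t^2k^3/24$.

\begin{lemma}\label{lem h}
Let $\delta_n\to0$. Uniformly in $1\leq k\leq\delta_nn$,
\[
h(k)\leq Ck^{-1}\xi^{1/2}(1+\xi)\,\e^{\xi+o(k^4/n^3)} .
\]
If $\xi\to\infty$, then $h(k)=C_1k^{-1}\xi^{\gamma+1/2}\e^{\xi+o(1+k^4/n^3)}$ for a
constant $C_1>0$, and the excess divided by $2\xi$ tends to $1$ in probability. If
$\xi$ has a finite positive limit, then \eqref{H asym} may be summed term by term.
\end{lemma}

\begin{proof}
By Stirling's formula and Proposition \ref{prop gluing} (a),
\begin{equation}\label{main term}
t^r\kappa_rZ_r\frac{(k/2)^{3r/2}}{k\,\Gamma(3r/2)}
=\frac{c_r}k\,r^\gamma\Bigl(\frac{2\e\xi}r\Bigr)^{r/2},
\end{equation}
where $c_r>0$ depends only on $r$ and has a positive limit. Fix $\delta$ such that
the last factor in \eqref{H asym} is at most $\e^{1+r}$ when $r\leq\delta k$.

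For $r>\delta k$ we use $\cL\leq2k+r$ and bound the mass of $\mu_{k,r}$ by
$k^{2(k+r)}/(k+r)!$. This gives $t^rH(k,r)\leq(Ctk)^r$. Since $tk\to0$, these terms
sum to $O(tk2^{-\delta k})$, which is $O(\xi^{1/2}/k)$ and is negligible as
$k\to\infty$.

For $r\leq\delta k$ we have $t^rH(k,r)\leq k^{-1}(C\xi/r)^{r/2}$. This settles the
claims for bounded $\xi$. For large $\xi$ it allows us to restrict the sum to
$r\leq C'\xi$, where the error in the exponent of \eqref{H asym} is
$o(1+k^4/n^3)=o(\xi)$. Laplace's method applied to \eqref{main term}, around
$r=2\xi$, gives the remaining claims.
\end{proof}

For $s\in(0,1)$ let $x_s=(1-s)\e^s$, so that $T(x_s)=1-s$. Consider a Poisson family
of tree and unicyclic components, in which those of size $i$ have intensity
$x_s^i\,[x^i](\nu(T-T^2/2)+U(T))$. Its total size $W_s$ satisfies
\begin{equation}\label{tilt}
g(i)=\e^{U(1-s)}\,\e^{-\nu s^2/2}x_s^{-i}\;\PP(W_s=i).
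\end{equation}
Conditioned on $W_s=n-k$, the family is distributed as the non-complex part given
$K=k$. When $i=\nu(1-s)$ we have $\e^{-\nu s^2/2}x_s^{-i}=\e^{-\nu I(s)}$, with
\[
I(s)=\sum_{l\geq3}\frac{s^l}{l(l-1)}=\frac{s^3}6+\frac{s^4}{12}+\dots
\]

\begin{lemma}\label{lem g}
For $\nu^{-1/3}\leq s\leq\frac12$ we have $\max_i\PP(W_s=i)\leq C\sqrt{s/\nu}$, and
the same bound holds for the total size of the trees alone. If $s\to0$,
$\nu s^3\to\infty$ and $i=\nu(1-s)$, then $\PP(W_s=i)\sim\sqrt{s/2\pi\nu}$. In that
case, given $W_s=i$, the sum of the squared component sizes has mean $O(\nu/s)$.
\end{lemma}

\begin{proof}
The total size of the trees has mean $\nu(1-s)$, variance $\nu(1-s)/s$ and third
cumulant $O(\nu/s^3)$. Keeping only the trees of size at most
$\min(s^{-2},\pi/|\phi|)$, we see that its characteristic function at
$\phi\in[-\pi,\pi]$ has modulus at most $\exp(-c\nu\min(\phi^2/s,|\phi|^{3/2}))$.
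Fourier inversion gives the first claim.

The unicyclic part has mean $O(s^{-2})$ and variance $O(s^{-4})$. If
$\nu s^3\to\infty$, it is negligible on the scale $\sqrt{\nu/s}$, and the tree part
satisfies Lyapunov's condition. Dominated convergence in the inversion formula gives
the second claim. By the Mecke formula, conditioning on $W_s=i$ multiplies the
intensity of components of size $l$ by $\PP(W_s=i-l)/\PP(W_s=i)\leq C$. So the mean
sum of squares is at most $C\operatorname{Var}W_s$.
\end{proof}

We now pass to the variables
\[
\lambda_n=\eps\nu^{1/3},\qquad y=k\nu^{-2/3},\qquad z=y-\lambda_n,\qquad
\rho(k)=\nu^{(4-a)/3}h(k)g(n-k).
\]
Then $\xi=\theta^2y^3/24$, and $n-k=\nu(1-s)$ for $s=z\nu^{-1/3}$. If $k=o(n)$ and
$y,z\to\infty$, the two lemmas give, with a constant $C_2>0$,
\begin{equation}\label{rho asym}
\rho(k)=C_2\,y^{3\gamma+\frac12}z^{\frac12-a}
\exp\Bigl(\frac{\theta^2y^3}{24}-\frac{z^3}6-\frac{z^4}{12\nu^{1/3}}
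+o\Bigl(1+\frac{y^4+z^4}{\nu^{1/3}}\Bigr)\Bigr).
\end{equation}
When $z<1$ we use \eqref{tilt} with $s=\nu^{-1/3}$ instead, together with
$-\log x_s\leq s^2$. For all $1\leq k\leq\delta_nn$ we obtain
\begin{equation}\label{rho upper}
\rho(k)\leq C(1+y+|z|)^C
\exp\Bigl(\frac{\theta^2y^3}{24}-\frac{z_+^3}6-\frac{z_+^4}{12\nu^{1/3}}+z_-
+o\Bigl(\frac{y^4}{\nu^{1/3}}\Bigr)\Bigr).
\end{equation}
The same bound holds for $\nu^{-2/3}\rho(0)$. The next lemma rules out larger $k$.

\begin{lemma}\label{lem macro}
$K/n\to0$ in probability.
\end{lemma}

\begin{proof}
We first show that the complex part has $o(n)$ loops. If the links used by a loop
form a tree, the loop covers the vertices of this tree at all times, so the tree is a
whole component. Hence every loop of the complex part uses a cycle of links. Each link
is used by at most two loops. For any $l$, the number of such loops is therefore at
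most $2/l$ times the number of links, plus twice the number of links on cycles of
length at most $l$. Under $\PP_n$ the $i$-point correlation functions of the links
are at most $(\Theta t)^i$. So the mean of our bound is at most $Cn/l+O_l(1)$, as
required.

Next, let $h_1(k)$ be defined as $h(k)$, but without the factor $\theta^{\cL}$. The
Erd\H os--R\'enyi graph $G(k,p)$ is connected with probability at most
$(1-(1-p)^{k-1})^{k-1}$; see \cite{BCS}. Indeed, this is also the probability that all
vertices can be reached from the first one in the directed version of the graph,
where each of the others then needs an incoming edge. Taking $p=1-\e^{-t}$, we find
that connected configurations on $k$ vertices have total weight at most
$(2\sinh(tk/2))^{k-1}\leq(tk)^{k-1}\e^{\xi(k)}$. Let $b_k$ be the weight of the
complex ones, divided by $(t\e)^kk!$. Then $b_k\leq t^{-1}k^{-3/2}\e^{\xi(k)}$, and
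$b_k=O(t)$ for fixed $k$. Thus $\sum_kb_k\e^{-\xi(k)}=o(n)$. Since $\xi$ is
superadditive,
\[
h_1(k)=[x^k]\exp\Bigl(\sum_ib_ix^i\Bigr)\leq\e^{\xi(k)+o(n)} .
\]
Let $k\geq\delta n$ and $s=k/\nu-\eps$. By \eqref{tilt},
$g(n-k)\leq C_\delta\e^{-\nu I(s)}$. As $\theta\leq2$, we have
$\xi\leq\nu s^3/6+o(n)$. It follows that
$h_1(k)g(n-k)\leq\exp(-\delta^4n/12+o(n))$. On an event of probability tending to
$1$, the loops of the complex part only contribute a further factor $\e^{o(n)}$.
Finally, the normalisation in \eqref{law K} is at least $\e^{-o(n)}$, by
\eqref{rho asym} with $k=\lceil n|\eps|^{1/2}+n^{3/4}\rceil$.
\end{proof}

From now on we restrict to $k\leq\delta_nn$, where $\delta_n\to0$ sufficiently slowly.

\begin{proof}[Proof of Theorem \ref{thm quantum}]
For $\theta=2$ we have $\gamma=\eta$ and $a=1+\eta$, so the two powers in
\eqref{rho asym} add up to
\begin{equation}\label{exponent}
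3\gamma+1-a=\vt .
\end{equation}
The cubic terms cancel to leading order:
$(y^3-z^3)/6=\lambda_ny^2/2-\lambda_n^2y/2+\lambda_n^3/6$. In all three cases
$\liminf\lambda_n\geq0$. Let $y_0$ be a large constant. For
$y\geq\max(y_0,2\lambda_n)$, Eq.\ \eqref{rho asym} shows that $\rho(k)$ is within
constant factors of
\begin{equation}\label{rho two}
y^\vt\exp\Bigl(\bigl(1+O(\lambda_n/y)+o(1)\bigr)\frac{\eps k^2}{2n}
-\bigl(1+o(1)\bigr)\frac{k^4}{12n^3}\Bigr),
\end{equation}
and the ratio tends to $C_2$ when $y\to\infty$ and $\lambda_n/y\to0$. By
\eqref{rho upper}, the smaller values of $y$ contribute at most
$\exp(C+C|\lambda_n|^3)$ to the Riemann sum $\nu^{-2/3}\sum_k\rho(k)$.

In case (a) put $k=xn^{3/4}$, and in case (c) put $k=x\sqrt{n/|\eps|}$. In both cases
$\lambda_n\to0$ and $y/x\to\infty$. The exponent in \eqref{rho two} converges to
$\lambda x^2/2-x^4/12$ and to $-x^2/2$, respectively. The Riemann sum diverges, so the
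small values of $y$ are negligible. By dominated convergence, the rescaled $K$
converges in law to $R$.

In case (b) put $k=xn\sqrt{3\eps}$. The exponent in \eqref{rho two} becomes
\[
\eps^2n\bigl(\tfrac32x^2-\tfrac34x^4+o(1+x^4)\bigr),
\]
and $\eps^2n\to\infty$. The small values of $y$ are negligible because
$\lambda_n^3=o(\eps^2n)$. Hence $K/(n\sqrt{3\eps})\to1$ in probability.

In each case $K/n^{2/3}\to\infty$ and $K/n\to0$ in probability. By Lemma \ref{lem h}
the excess tends to infinity and is $o(K)$. Proposition \ref{prop complex} shows that,
conditionally on $K$ and the excess, the loop lengths of the complex part divided by
$K$ converge to $\PD(\vt)$. This also gives the independence of $R$ and $X$. Moreover
$s=K/\nu-\eps$ is of order $K/n$. By Lemma \ref{lem g}, the squared lengths of all
other loops sum to $O(n^2/K)=o(K^2)$ in probability, so these loops vanish in $\ell^2$
after rescaling.
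\end{proof}

\begin{proof}[Proof of Theorem \ref{thm above}]
Here $\lambda_n\to\infty$. With $y=x\lambda_n$, the exponents in \eqref{rho asym} and
\eqref{rho upper} are
\[
\lambda_n^3\bigl(\tfrac1{24}\theta^2x^3-\tfrac16(x-1)_+^3+o(1+x^3)\bigr),
\]
and the prefactors can be absorbed in the error. For $\theta<2$, the function of $x$
tends to $-\infty$ at a cubic rate and has its unique maximum at $x=2/(2-\theta)>1$.
Thus $K/\eps n\to2/(2-\theta)$ in probability. The last paragraph of the previous proof
applies without change.
\end{proof}

\section{The window of width $n^{-1/3}$ (proof of Theorem \ref{thm window})}
\label{sec window}

The excess now stays bounded, and we need to know how the mass is shared among the
loops. For $u=1$ the next computation is essentially the edge-tree calculation of
\cite{OP}. The Dirichlet masses also appear in \cite{ABG}.

\begin{lemma}\label{lem masses}
Fix $r\geq1$. Under the normalisation of $\theta^{\cL}\mu_{k,r}$, the loop lengths
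divided by $k$ converge in law to $Y^{(r)}$, up to order. A unicyclic component of size
$k\to\infty$ has two loops with limiting probability $\vt/(1+\gamma)$, and their
limiting proportion is then $\mathtt{Beta}(\frac12,\frac12)$.
\end{lemma}

\begin{proof}
Let $\psi(\alpha,y)=\alpha(2\pi y^3)^{-1/2}\e^{-\alpha^2/2y}$. These stable densities in
$y$ form a convolution semigroup in $\alpha$. We know from Section \ref{sec complex} that,
with high probability, there are $3r$ loose paths which glue $2r$ triangles, and that the
gluing is asymptotically independent of the path lengths. By \eqref{w}, the vector
$(\ell_i/\sqrt k)$ has a limiting density proportional to $\psi(\sum_i\alpha_i,1)$.

Given the core, the forest consists of independent $\mathtt{Poisson}(1)$ Galton--Watson
trees, conditioned to have $k$ vertices in total. Before conditioning, subtrees are
attached to the time circles of the core at rate $1$. So the numbers of forest vertices
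that join the $6r$ strands, and the circles of the kernel vertices, are independent. For
a set of duration $\alpha$, this number equals $i$ with probability
\[
\alpha(\alpha+i)^{i-1}\e^{-\alpha-i}/i!\ \sim\ \psi(\alpha,i)
\qquad(i\to\infty,\ \alpha=O(\sqrt i)).
\]
At the interior vertices of a path, a strand spends independent uniform amounts of time.
Both strands of the $i$th path therefore have duration $(\frac12+o(1))\ell_i$, while the
kernel vertices have bounded total duration.

The conditioning divides by $\psi(\sum_i\alpha_i,1)$, which cancels the density of the
path lengths. By Scheff\'e's lemma, the strand masses $(y_i,y_i')$, in units of $k$, are
asymptotically independent of the gluing. Their limiting density on the simplex is
proportional to
\[
\prod_{i=1}^{3r}\int_0^\infty\psi(\tfrac\alpha2,y_i)\,\psi(\tfrac\alpha2,y_i')\,\dd\alpha
=C\prod_{i=1}^{3r}(y_i+y_i')^{-3/2}.
\]
This says that the sums $y_i+y_i'$ are $\mathtt{Dirichlet}(\frac12,\dots,\frac12)$ and are
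split uniformly.

In a unicyclic component the cycle has length of order $\sqrt k$. Before reweighting, it
has an even number of double bars with limiting probability $\eta$. After reweighting this
becomes $\eta\theta/(\eta\theta+1-\eta)=\vt/(1+\gamma)$. A cycle of length $\ell$ has an
extra symmetry factor $1/2\ell$, so $\dd\alpha$ is replaced by $\dd\alpha/\alpha$ in the
integral above. The result is proportional to $(yy')^{-1/2}$ on $y+y'=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm window}]
Since $1-T\sim\sqrt{2(1-x)}$ as $x\to1$, singularity analysis \cite[Ch.~VI]{FS} gives
\begin{equation}\label{unicyclic}
[x^i]U(T)\sim\frac a{2i},\qquad \tilde g(i):=[x^i]\e^{U(T)}\sim C_3\,i^{a/2-1}
\end{equation}
with $C_3>0$. Let $W$ be the total size of a Poisson family of trees, where size $i$ has
intensity $\nu i^{i-2}\e^{-i}/i!\sim\nu(2\pi)^{-1/2}i^{-5/2}$. Then
\begin{equation}\label{split}
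g(n-k)=\sum_{i\geq0}\tilde g(i)\,\PP(W=n-k-i),
\end{equation}
where the $i$th term accounts for $i$ vertices in unicyclic components. Gnedenko's local
limit theorem \cite[\S50]{GK} states here that
\[
\sup_l\bigl|\nu^{2/3}\PP(W=l)-f\bigl((l-\nu)\nu^{-2/3}\bigr)\bigr|\to0 .
\]
For the lower tail, we apply \eqref{tilt} and Lemma \ref{lem g} to the trees alone. They
bound $\nu^{2/3}\PP(W=\nu-x\nu^{2/3})$ by $Cx^{1/2}\e^{-x^3/6}$ for
$1\leq x\leq\frac12\nu^{1/3}$, and by $C\e^{-c\nu}$ for larger $x$. By dominated convergence
in \eqref{split}, if $k\nu^{-2/3}\to y\geq0$ then
\[
\nu^{(2-a)/3}g(n-k)\to
C_3\int_0^\infty\tilde y^{\,a/2-1}f(\lambda-y-\tilde y)\,\dd\tilde y>0 .
\]
Next, $t^rH(k,r)$ is asymptotic to $\nu^{-2/3}$ times the density of $\Lambda_r$ at $y>0$,
and Lemma \ref{lem h} allows us to sum over $r$. If $\theta<2$ or $\lambda<0$, the right side
of \eqref{rho upper} is at most $C\e^{-cy^2}$, with constants that depend on $\lambda$. We
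conclude that the measure \eqref{window law} is finite. Its normalisation is the limiting
joint law of the excess and of the rescaled sizes of the complex and unicyclic parts.

Given these three quantities, the complex, unicyclic and tree parts are independent. Lemma
\ref{lem masses} gives (i). If the unicyclic part has size $i$, a size-biased component has
size $l$ with probability
\[
\frac{l\,[x^l]U(T)\;\tilde g(i-l)}{i\,\tilde g(i)} .
\]
By \eqref{unicyclic}, $l/i$ converges in law to $\mathtt{Beta}(1,a/2)$. Iterating, we obtain
the residual allocation that defines $\PD(a/2)$, and Lemma \ref{lem masses} gives (ii).

Each tree is a single loop. As for critical random forests \cite{MY}, the tree sizes are the
Poisson family above, conditioned on the value $l$ of $W$. By the Mecke formula, the
conditioning multiplies the joint intensity of sizes $i_1,\dots,i_q$ by
$\PP(W=l-i_1-\dots-i_q)/\PP(W=l)$. This ratio is bounded and converges to the one in (iii).
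On each interval $[\delta,\infty)$ the factorial moments therefore converge, and they are
dominated by a constant times those of a Poisson process with finite intensity. Hence the
point processes converge there, which completes the proof.
\end{proof}

\section{Comments}
\label{sec comments}

\subsection{What random colouring sees}

Let $\theta=2$ and give the loops independent fair signs. The sum $\sum_i\pm L_i$ has the law
of the magnetisation $\sum_x\sigma^1_x$ in the Gibbs state of \eqref{ham}. The fair Bernoulli
convolution of $\PD(\vt)$ is $\mathtt{Beta}(\vt/2,\vt/2)$; see \cite{BMMU}. So $\sum_i\pm X_i$
is one coordinate of a uniform unit vector in $\RR^{\vt+1}$. Convergence in $\ell^2$ carries
over to signed sums. In Theorem \ref{thm quantum} (a), the magnetisation divided by $n^{3/4}$
therefore converges to one coordinate of a vector $\mathbf x\in\RR^{\vt+1}$ with density
proportional to
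\[
\exp\bigl(\tfrac12\lambda|\mathbf x|^2-\tfrac1{12}|\mathbf x|^4\bigr).
\]
This is the Curie--Weiss law with $O(3)$ symmetry for the Heisenberg model, and with $O(2)$
symmetry for the XY model. Our proof makes no use of these symmetries. The radial factor
$x^\vt$ comes from \eqref{exponent}, which combines the surfaces with the unicyclic
components.

In Theorem \ref{thm quantum} (c) the vector is a standard Gaussian, so the rescaled signed sum
is standard normal. A partition into a large number of equal parts gives the same limit. The
fair colouring thus cannot distinguish these Poisson--Dirichlet loops from a collection with
no dominant loop at all. A loss of information of the kind found in \cite{BMMU} occurs in the
Heisenberg model itself.

\subsection{Further questions}

For $\theta=2$, the core has about $n^{1/2}$ links at the critical point. This suggests that
double bars begin to matter when $1-u$ is of order $n^{-1/2}$.

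\begin{question}
Which partitions interpolate between $\PD(2)$ and $\PD(1)$ in that regime?
\end{question}

Above four dimensions, finite-size scaling on the torus is expected to be of mean-field type.

\begin{question}
Does Theorem \ref{thm quantum} (a) hold on tori of dimension $d\geq5$, with suitable constants
in the two scales?
\end{question}

\end{document}
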